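\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent{\bf step #1} #2.}
\newcommand{\head}[1]{\medskip\noindent{\em #1}.}

\begin{document}

\title{On the self similar tails of smooth inviscid vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rapha\"el and Sa\"id constructed smooth axisymmetric stationary Euler flows with swirl and a fat tail of degree $-(2+\frac1m)$, for large integers $m$. We construct such flows for every $m\ge1$. They are real analytic, and some have finite energy and converge at infinity to a self similar solution. We then prove that every smooth axisymmetric homogeneous solution of degree less than $-2$ is the tail of a smooth stationary flow, and that there are no other smooth axisymmetric decaying tails.
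\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary incompressible Euler equations
\begin{equation}\label{euler}
u\cdot\nabla u+\nabla p=0,\qquad \nabla\cdot u=0,\qquad x\in\R^3,
\end{equation}
and the power laws which their smooth solutions can follow at infinity.

\subsection{The axisymmetric problem}

We call \emph{vortex} an axisymmetric $C^1$ solution to \eqref{euler} on the whole of $\R^3$.

\medskip\noindent\underline{Elliptic formulation}. It is classical that
\begin{equation}\label{field}
u=\frac1r\nabla^\perp\psi+\frac{\cC(\psi)}r\,{\bf e}_\phi,\qquad p=\cH(\psi)-\frac{|u|^2}2,\qquad \nabla^\perp\psi=-\partial_z\psi\,{\bf e}_r+\partial_r\psi\,{\bf e}_z,
\end{equation}
solves \eqref{euler} when $\psi=r^2\Psi$ and
\begin{equation}\label{gs}
-\Delta_5\Psi=\cN(r,\Psi):=\frac{\cC\cC'(\psi)}{r^2}-\cH'(\psi),\qquad \Delta_5=\partial_r^2+\frac3r\partial_r+\partial_z^2.
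\end{equation}
The converse holds where $\nabla\psi\ne0$. As in \cite{Ni}, we view $\Psi$ as a function on $\R^5=\R^4\times\R$. The field $u$ is smooth, or analytic, when $\Psi$ and $\cC(\psi)/r^2$ are.

\medskip\noindent\underline{Self similar tails}. Let $\gamma>0$. A vortex $u$ has the \emph{tail} $U\not\equiv0$ of degree $-\gamma$ if
$$\lambda^\gamma u(\lambda x)\to U(x)\quad\text{as }\lambda\to+\infty,\quad\text{locally uniformly in }\R^3\setminus\{0\}.$$
Then $U$ is homogeneous of degree $-\gamma$. For such fields, \eqref{euler} coincides with the self similar equation $[\gamma+(U+x)\cdot\nabla]U+\nabla p=0$, $\nabla\cdot U=0$.

\subsection{Previous constructions and related problems}\

\head{Localized vortices} Travelling rings with compactly supported vorticity are built in \cite{Fr} without swirl, and in \cite{Tur,CWZ,RaSt} with swirl. Smooth vortices with compact support were discovered in \cite{Gav}, see also \cite{CLV,EF}. All these flows are irrotational near infinity.

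\head{Homogeneous solutions} Shvydkoy \cite[Propositions 5.1 and 5.2]{Shv} proved that an axisymmetric $C^2$ solution to \eqref{euler} in $\R^3\setminus\{0\}$, homogeneous of degree $-\gamma$, vanishes if $0<\gamma<2$ and is a multiple of $x/|x|^3$ if $\gamma=2$. For every $\gamma>2$, Abe \cite{Abe} constructed $C^1$ homogeneous solutions with swirl. The Beltrami case goes back to \cite{LL}. These solutions are singular at the origin.

\head{Fat tails} The closest work is that of Rapha\"el and Sa\"id \cite{RS}. For $\gamma=2+\frac1m$ and $m$ a large enough integer, they bifurcate two objects from a $z$ independent profile. One is a smooth vortex of infinite energy, whose width grows like $|z|^\eta$ for some $0<\eta\ll1$. The other is a homogeneous solution, smooth away from the origin. Their model is the supercritical equation $\Delta Q+Q^p=0$, where the smooth ground state is asymptotic to the singular homogeneous solution, and where they point out the problem of finding which tails come from smooth solutions. However, their vortex is not asymptotic to their homogeneous solution.

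\subsection{Statement of the results}

For $m\in\N^*$, let
$$\gamma=2+\frac1m,\qquad n=2m\gamma=4m+2,\qquad A=\gamma(n+2),\qquad B=\frac{n\gamma^2}2 .$$
We start from the observation that the degenerate problem, solved in \cite{RS} by shooting, has a solution in closed form.

\begin{proposition}[The explicit degenerate vortex]\label{propexplicit}
For $\cC\cC'=A\psi^{2m+1}$ and $\cH'=B\psi^{4m+1}$, equation \eqref{gs} has the $z$ independent solution
$$\psi_*(r)=\frac{r^2}{(1+r^n)^{\frac1{2m}}}.$$
\end{proposition}

In the normalization $B=1$ of \cite{RS}, this reads $A(\gamma)=4(m+1)/\sqrt{2m+1}$. Our first theorem removes the restrictions $m\gg1$ and $\eta\ll1$, and connects the two bifurcations.

\begin{theorem}[Vortices with fat tails for all $m$]\label{thmone}
Let $m\ge1$ and $N\ge2m$ be integers, and let $\eta=\frac{2m}N\in(0,1]$. There exist $c_1,c_2,a_*>0$ such that the following holds for $0<a<a_*$. Let $Q(\psi)=-c_1\psi^N+c_2\psi^{2N}$ and
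\begin{equation}\label{nonlin}
\cC\cC'=A\psi^{2m+1}+\frac{a^2}{2m}\psi\, Q(\psi),\qquad \cH'=B\psi^{4m+1}+\frac{a^2}{2m}\psi^{2m+1}Q(\psi),\qquad \cC(0)=0.
\end{equation}

\noindent\underline{\em Vortex bifurcation}. Equation \eqref{gs} has a solution, even in $z$, of the form
$$\psi=\frac1{\nu^{\gamma-2}}\,\psi_*\Big(\frac r\nu\Big)\big[1+a^2\psi_{\rm cor}\big],\qquad \nu(z)=\la az\ra^\eta,\qquad |\psi_{\rm cor}|\lesssim\la az\ra^{\eta-1}.$$
The field \eqref{field} is a real analytic vortex, with positive swirl off the axis and $|u|\sim(r+\nu)^{-\gamma}$.

\smallskip\noindent\underline{\em Self similar bifurcation}. If $\eta=1$, this vortex has finite energy and has a tail $U$ of degree $-\gamma$. The tail is a $C^\infty$ stationary and self similar solution in $\R^3\setminus\{0\}$, with positive swirl off the axis and stream function
$$\frac1{|az|^{\gamma-2}}\,\psi_*\Big(\frac r{|az|}\Big)\big[1+O(a^2)\big].$$
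All implicit constants depend only on $m$ and $N$.
\end{theorem}

Our second theorem has no small parameter. It determines all smooth axisymmetric tails.

\begin{theorem}[Classification of tails]\label{thmtwo}
Let $\gamma>0$ be real.

\smallskip\noindent{\em (i) Every homogeneous solution is a tail.} Let $U\in C^\infty(\R^3\setminus\{0\})$ be non zero, axisymmetric and homogeneous of degree $-\gamma$. Then $U$ is the tail of a $C^\infty$ vortex if and only if $\gamma>2$ and $U$ solves \eqref{euler} in $\R^3\setminus\{0\}$. In this case, for every $K>0$ there is a $C^\infty$ vortex with
$$u(x)=U(x)+O(|x|^{-K})\quad\text{as }|x|\to+\infty.$$
{\em (ii) Quantization.} Such a tail with non zero swirl exists if and only if $\gamma=2+\frac1m$, $m\in\N^*$.
\end{theorem}

\noindent{\em Comments on the results.}

\head{1. Range of $\gamma$} Large values of $N$ in Theorem \ref{thmone} give the vortices with $\eta\ll1$ of \cite{RS}, now for every $m$ and with a different deformation of the non linearities. By Theorem \ref{thmtwo} (ii), no other exponent can carry a smooth swirling tail. The mere existence of homogeneous solutions is known from \cite{Abe}. What is new is that smooth vortices converge to them. At the $C^1$ level there is no quantization: Proposition \ref{propfill} holds for all real $\gamma>2$.

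\head{2. The order of approximation} One cannot have $u=U$ outside a ball. Indeed, $U_z\neq0$ on the axis by Lemma \ref{lemstructure}. Suppose that $u=U$ near $\{r=0,\ z>z_0\}$, with $z_0>0$. The streamlines near $(0,z_0)$ enter this region, so $\Psi$ solves near $(0,z_0)$ the same analytic elliptic equation as the homogeneous solution. Hence $u=U$ near $(0,z_0)$. The identity thus propagates down to the origin, where $U$ is unbounded.

\head{3. Method for Theorem \ref{thmone}} The modulated profile and the reduction to a homoclinic orbit come from \cite{RS}. We replace the energy estimates of \cite{RS}, which need $m\gg1$, by a change of unknown followed by one derivative in $r$. This removes the scaling mode and leaves an operator with a maximum principle. After an Emden transform, the formula for $\psi_*$ is of the same type as the explicit fronts of reaction diffusion equations, see \cite{HR}.

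\head{4. Method for Theorem \ref{thmtwo}} We cut off $U$ near the origin, move the error into a solid torus, and cancel its exterior field with finitely many thin vortex rings. Runge approximation was brought to steady Euler flows in \cite{EP}. That swirl slows down a thin ring is classical \cite{Sa}, and a swirl parameter is used to remove a translation mode in \cite{EF}. The main difficulty here is to put all the rings in equilibrium at once without a reflection symmetry, see Lemma \ref{lemrings}. These vortices are not described by one global pair $(\cC,\cH)$. We make no claim about tails which are not axisymmetric.

\medskip
Theorem \ref{thmone} is proved in Sections \ref{secprofile}--\ref{secselfsim}, and Theorem \ref{thmtwo} in Sections \ref{secexterior} and \ref{secrings}.

\subsection*{Notations} We let $\la y\ra=\sqrt{1+|y|^2}$, $\rho=|x|=\sqrt{r^2+z^2}$ and $r=\rho\sin\theta$. We write $f\sim g$ for $f\lesssim g\lesssim f$. We set
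$$D=\frac1r\partial_r,\qquad\Delta_7=\partial_r^2+\frac5r\partial_r+\partial_z^2,\qquad\text{so that}\quad D\Delta_5=\Delta_7D.$$
Functions of $(r,z)$ are viewed as functions on the half plane, on $\R^5$ or on $\R^7$. We fix a smooth cut off $0\le\zeta\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Interior elliptic estimates are those of \cite{GT}.

\section{The degenerate vortex profile}\label{secprofile}

\begin{lemma}[Change of unknown]\label{lemchange}
Let $v=P(r,z)+r^n>0$, $\Psi=v^{-\frac1{2m}}$ and $\sigma=r^n/v$. Then \eqref{gs} with the non linearities \eqref{nonlin} is equivalent to
\begin{equation}\label{eqP}
\Delta_5P=\cG(P):=n\gamma\,\sigma DP+\frac\gamma2\frac{|\nabla P|^2}v+a^2Q(\psi)P.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi^{2m}=r^{n-2}/v$ and $1-\sigma=P/v$. Hence
$$-\Delta_5\Psi=\frac{\Psi}{2mv}\Big[\Delta_5v-\frac\gamma2\frac{|\nabla v|^2}v\Big],\qquad
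\cN=\frac{\Psi}{2mv}\Big[2m(A-B\sigma)r^{n-2}+a^2Q(\psi)P\Big].$$
It remains to use $\Delta_5r^n=n(n+2)r^{n-2}=2mAr^{n-2}$ and $\frac\gamma2|\nabla r^n|^2/v=2mB\sigma r^{n-2}$.
\end{proof}

For $a=0$, the constant $P=1$ solves \eqref{eqP}. This proves Proposition \ref{propexplicit}.

\section{Bifurcation of the vortex}\label{secvortex}

In this section $a$ is small, and constants depend only on $m$ and $N$. We will use that $n\ge6$.

\subsection{Setting up the non linear problem}\

\head{Weights} Let
$$\ell_0=\frac{\la az\ra}a,\quad \ell=\frac{\la a\rho\ra}a=\sqrt{\ell_0^2+r^2},\quad \mu=\la a\rho\ra^\eta,\quad d=\mu+r,\quad \epsilon=\frac\mu\ell,\quad\Lambda=\frac d\mu .$$
Then $\epsilon\le a$, $\epsilon\Lambda\le2$, $d\sim\nu+r$, and
\begin{equation}\label{zones}
\ell\sim\ell_0,\ \ \mu\sim\nu\ \text{ for }r\le2\ell_0,\qquad\quad r\sim d\sim\ell,\ \ \epsilon\Lambda\sim1\ \text{ for }r\ge\ell_0.
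\end{equation}
In particular $\mu$, $d$ and $\epsilon\Lambda$ are non decreasing in $r$ up to a constant factor. All the weights vary by bounded factors on each ball $B(x,d(x)/8)$. For $\xi(r,z)\in C^1(\R^7)$ even in $z$, let
$$\|\xi\|=\sup\frac{|\xi|+d|\nabla\xi|}w,\qquad w=\mu^{n-2}\epsilon^3\Lambda^4=\mu^{n+1}\ell^{-3}\Lambda^4 .$$

\head{Splitting of the equation} We write
\begin{equation}\label{ansatz}
P=P_0(z)+\int_0^r\chi(s,z)\,s\,ds,\qquad\text{so that}\quad DP=\chi .
\end{equation}
Equation \eqref{eqP} follows from its restriction to the axis and its derivative in $r$:
\begin{equation}\label{system}
P_0''-\frac\gamma2\frac{(P_0')^2}{P_0}+4\chi(0,z)=0,\qquad\quad \Delta_7\chi=D\cG(P).
\end{equation}
Given $P_0>0$, let $v_0=P_0+r^n$, $\sigma_0=r^n/v_0$, $y=P_0^{-\frac1{mn}}$ and $\psi_0=r^2v_0^{-\frac1{2m}}=y\,\psi_*(rP_0^{-1/n})$. Define
$$\cG_0=\frac\gamma2\frac{(P_0')^2}{v_0}+a^2Q(\psi_0)P_0,\qquad \cB\chi=\Delta_7\chi-n\gamma D(\sigma_0\chi).$$

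\head{Leading order of $\chi$} For $j\in\{N,2N\}$, let $M_j>0$ be the mean of $\psi_*^j$ for the finite measure $s^3(1+s^n)^{-\gamma}ds$ on $(0,\infty)$, and let
$$X_j(R)=\frac{(1+R^n)^\gamma}{R^4}\int_0^R\big(\psi_*^j(s)-M_j\big)\frac{s^3\,ds}{(1+s^n)^\gamma}.$$
This is a smooth function of $R^2$ with
$$RX_j'+\Big(4-\frac{n\gamma R^n}{1+R^n}\Big)X_j=\psi_*^j-M_j,\qquad X_j(0)=-\frac{M_j}4,\qquad |X_j^{(k)}|\lesssim\la R\ra^{-k}.$$
For the last bound, replace $\int_0^R$ by $-\int_R^\infty$. We set $\chi=\chi_0+\xi$, where
\begin{equation}\label{chizero}
\chi_0=\zeta\Big(\frac r{\ell_0}\Big)\Big[\frac{(P_0')^2}{2nP_0}+a^2P_0\big(-c_1y^NX_N+c_2y^{2N}X_{2N}\big)\big(rP_0^{-1/n}\big)\Big].
\end{equation}
Since $1/v_0=(1-\sigma_0)/P_0$, the function $r\partial_r\chi_0+(4-n\gamma\sigma_0)\chi_0-\cG_0$ does not depend on $r$ for $r\le\ell_0$. Applying $D$ gives
\begin{equation}\label{cancel}
\cB\chi_0-D\cG_0=\partial_z^2\chi_0\quad\text{for }r\le\ell_0 .
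\end{equation}
Finally we choose
$$c_1=\frac{mn\,k_1}{M_N},\qquad c_2=\frac{mn\,k_2}{M_{2N}},\qquad k_1=\frac{2N+4}{N^2},\qquad k_2=\frac{4N+4}{N^2}.$$

\subsection{Solving the bifurcation equation}

\begin{lemma}[The equation on the axis]\label{lemaxis}
For $\|\xi\|\le1$, the first equation in \eqref{system} with $\chi=\chi_0+\xi$ has an even solution $P_0\in C^3(\R)$ with
\begin{equation}\label{boundP0}
P_0=\nu^n\big[1+O\big(a\|\xi\|\la az\ra^{\eta-1}\big)\big],\qquad |P_0^{(k)}|\lesssim\nu^n\ell_0^{-k},\quad k\le3 .
\end{equation}
The map $\xi\mapsto P_0$ is continuous from $C^1_{\rm loc}$ to $C^3_{\rm loc}$.
\end{lemma}

\begin{proof}
Let $Z=az$ and $y=Y(Z)$. Since $\frac\gamma2-\frac2n=1+\frac1{mn}$, the equation is
\begin{equation}\label{ode}
Y''=k_1Y^{N+1}-k_2Y^{2N+1}+\frac4{mn\,a^2}\,Y^{mn+1}\,\xi\Big(0,\frac Za\Big).
\end{equation}
For $\xi=0$ it has the solution $Y_0=\la Z\ra^{-2/N}$, for which $Y_0^{-mn}=\nu^n$. Let
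$$L=\partial_Z^2-(N+1)k_1Y_0^N+(2N+1)k_2Y_0^{2N}.$$
Then $LY_0'=0$. Let $\Gamma$ be the even solution to $L\Gamma=0$ with $Y_0'\Gamma'-Y_0''\Gamma=1$. Integrating this Wronskian relation gives $|\Gamma|+\la Z\ra|\Gamma'|\lesssim\la Z\ra^2/Y_0$. A right inverse of $L$ on even functions is
$$L^{-1}f=-\Gamma\int_Z^\infty Y_0'f-Y_0'\int_0^Z\Gamma f .$$
As $0<\eta\le1$, the bound $|f|\le Y_0\la Z\ra^{\eta-3}$ implies $|L^{-1}f|+\la Z\ra|(L^{-1}f)'|\lesssim Y_0\la Z\ra^{\eta-1}$.

On the axis $w=\nu^{n+1}\ell_0^{-3}$ and $d=\nu$, so
\begin{equation}\label{forcing}
\frac{|\xi(0,Z/a)|}{a^2\nu^n}\le a\|\xi\|\la Z\ra^{\eta-3},\qquad \frac{|\partial_Z[\xi(0,Z/a)]|}{a^2\nu^n}\le\la Z\ra^{-3}.
\end{equation}
The terms of \eqref{ode} which are at least quadratic in $Y-Y_0$ are $O\big(Y_0\la Z\ra^{-2}|Y/Y_0-1|^2\big)$. Hence \eqref{ode}, rewritten with $L^{-1}$, is a contraction on a small fixed ball for the norm $\sup\la Z\ra^{1-\eta}|Y/Y_0-1|$. Its fixed point has norm $O(a\|\xi\|)$. This gives \eqref{boundP0} for $k\le1$. The cases $k=2,3$ follow from \eqref{ode}, its derivative and \eqref{forcing}. Continuity follows from Ascoli's theorem and the uniqueness of the fixed point.
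\end{proof}

\subsection{Estimate for the non linear terms}

With this choice of $P_0$, the second equation in \eqref{system} reads
\begin{equation}\label{eqxi}
-\cB\xi=F[\xi]:=\cB\chi_0-D\cG_0-D\mathcal E,\qquad \mathcal E=\cG(P)-n\gamma\sigma_0\chi-\cG_0 .
\end{equation}

\begin{lemma}[Size of the error]\label{lemerror}
If $\|\xi\|\le1$, then $v=v_0[1+O(\epsilon^2)]>0$ and $|F[\xi]|\lesssim a\,w/d^2$.
\end{lemma}

\begin{proof}
Write $f=\cO(g)$ when $|f|+d^2|Df|\lesssim g$. Such bounds can be multiplied.

\step{1}{Bounds on $P$} By \eqref{zones}, \eqref{chizero} and \eqref{boundP0},
\begin{equation}\label{boundchi0}
|\partial_r^i\partial_z^k\chi_0|\lesssim\mu^n\ell^{-2-k}d^{-i},\qquad i+k\le2 .
\end{equation}
Together with $\epsilon\Lambda\le2$, this gives
$$|\chi|+d|\nabla\chi|\lesssim\mu^{n-3}d\,(\epsilon\Lambda)^2,\qquad|\partial_z\chi|\lesssim\mu^{n-3}(\epsilon\Lambda)^3.$$
The right hand sides are non decreasing in $r$ up to a constant. Hence \eqref{ansatz} yields
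\begin{equation}\label{boundP}
\begin{gathered}
P-P_0=\cO(\mu^n\epsilon^2\Lambda^5),\qquad r^2\chi=\cO(\mu^n\epsilon^2\Lambda^5),\qquad r^2\chi^2=\cO(\mu^{2n-2}\epsilon^4\Lambda^8),\\
\partial_zP-P_0'=\cO(\mu^{n-1}\epsilon^3\Lambda^5),\qquad P_0'=\cO(\mu^{n-1}\epsilon\Lambda).
\end{gathered}
\end{equation}
For the last bound in the zone $r\ge\ell_0$, we used $\nu^n/\ell_0\le\mu^{n-1}$. Since $1/v_0=\cO(d^{-n})$ and $n\ge6$, every fixed real power of $v/v_0$ is $1+\cO(\epsilon^2\Lambda^{-1})$. Moreover $\psi_0=\cO(d^{-1/m})$ and $a^2\mu^{-N/m}=\ell^{-2}$, so $a^2\psi_0^j=\cO(\ell^{-2}\Lambda^{-2})$ for $j=N,2N$.

\step{2}{The term $\mathcal E$} We have
$$\mathcal E=\Big[n\gamma r^n\chi+\frac\gamma2(P_0')^2\Big]\Big(\frac1v-\frac1{v_0}\Big)+\frac\gamma2\,\frac{r^2\chi^2+(\partial_zP)^2-(P_0')^2}v+a^2\big[Q(\psi)P-Q(\psi_0)P_0\big].$$
By step 1, the three terms are $\cO(\mu^{n-2}\epsilon^4\Lambda^k)$ with $k=2$, $8-n$ and $3$ respectively. Hence $d^2|D\mathcal E|\lesssim\epsilon w$.

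\step{3}{The source term} For $r\le\ell_0$, \eqref{cancel} and \eqref{boundchi0} give
$$d^2|\cB\chi_0-D\cG_0|\lesssim\mu^{n-2}\epsilon^4\Lambda^2\le\epsilon w.$$
For $r\ge\ell_0$ we have $\epsilon w\sim\mu^{n-2}$, while $d^2|\cB\chi_0|\lesssim\mu^n\ell^{-2}\le\mu^{n-2}$ and $\cG_0=\cO(\mu^{n-2})$. Since $\epsilon\le a$, the lemma follows.
\end{proof}

\subsection{Pointwise bound for the resolvent}

\begin{lemma}[Resolvent of $\cB$]\label{lemres}
Let $P_0$ be as in Lemma \ref{lemaxis}, and let $F(r,z)$ be even in $z$ with $|F|\le w/d^2$. Then $-\cB\tilde\xi=F$ has a unique solution in $W^{2,8}_{\rm loc}(\R^7)$ with $\tilde\xi/w$ bounded, and $\|\tilde\xi\|\lesssim1$.
\end{lemma}

\begin{proof}
We have
$$\cB=\Delta_7-\frac\kappa r\partial_r-n\gamma D\sigma_0,\qquad\kappa=n\gamma\sigma_0,\qquad 0\le\frac\kappa r\lesssim\frac1d,\qquad0\le D\sigma_0\lesssim\frac1{d^2}.$$
Let $R=r/\mu$. Let $b_1$ be smooth, equal to $-R^2$ on $[0,1]$ and to $R^4$ on $[2,\infty)$. For a large constant $b_0$, let
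$$b=b_0+b_1,\qquad\bar w=\mu^{n+1}\ell^{-3}\,b(R)\sim w.$$
We claim that
\begin{equation}\label{barrier}
-\cB\bar w\gtrsim w/d^2=\mu^{n-1}\ell^{-3}\Lambda^2.
\end{equation}
Since $n\gamma>2n+4$ and $P_0\le2\mu^n$, we can fix $R_1\ge2$ such that $\kappa\ge2n+4\ge16$ for $R\ge R_1$.

\step{1}{The zone $R\le R_1$} Here $c=P_0/\mu^n\sim1$. A derivative which falls on $\mu$ or $\ell$ gains a factor $\epsilon\le a$. With $\hat\sigma(R)=R^n/(c+R^n)$ and $c$ frozen, we get
$$\cB\bar w=\mu^{n-1}\ell^{-3}\Big[b''+\frac5Rb'-\frac{n\gamma}R(\hat\sigma b)'+O_{b_0}(a)\Big].$$
The contribution of $b_1$ is bounded, and equals $-12+O(R^n)$ near $0$. The contribution of $b_0$ is at most $-c'b_0R^{n-2}$ with $c'>0$. So the bracket is at most $-1$ if $b_0$ is large and then $a$ is small.

\step{2}{The zone $R\ge R_1$} We drop the zero order term, which has the good sign. The contribution of $b_0$ is $O(b_0\,a^2\mu^{n-1}\ell^{-3})$. The rest of $\bar w$ is a constant multiple of $r^4\ell^t$, with $t=(n-3)\eta-3\in(-3,n-6]$, and
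$$\Big(\Delta_7-\frac\kappa r\partial_r\Big)(r^4\ell^t)=r^2\ell^t\Big[32-4\kappa+t\,\frac{r^2}{\ell^2}\Big(15-\kappa+(t-2)\frac{\rho^2}{\ell^2}\Big)\Big].$$
If $t\ge0$, the inner parenthesis is negative and the bracket is at most $-32$. If $t<0$, the bracket is at most $32-4\kappa+3(\kappa-10)\le-14$. This proves \eqref{barrier}.

\step{3}{Conclusion} Solve $-\cB\tilde\xi=F$ on large balls with zero boundary data. The maximum principle and \eqref{barrier} give $|\tilde\xi|\lesssim w$ uniformly, and we pass to the limit. Interior $W^{2,8}$ estimates on the balls $B(x,d(x)/8)$ give $d|\nabla\tilde\xi|\lesssim w$. For small $s>0$, we have $\cB(\ell^s\bar w)=\ell^s[\cB\bar w+O(s\,w/d^2)]<0$. Comparison with small multiples of $\ell^s\bar w$ gives uniqueness.
\end{proof}

\subsection{Proof of the vortex bifurcation}

For $\|\xi\|\le1$, define $P_0$ by Lemma \ref{lemaxis} and let $\tilde\xi$ solve $-\cB\tilde\xi=F[\xi]$. By Lemmas \ref{lemerror} and \ref{lemres}, $\|\tilde\xi\|\lesssim a$. Hence $\xi\mapsto\tilde\xi$ preserves the closed convex set $\{\|\xi\|\le1\}$ of $C^1_{\rm loc}$. Its image is bounded in $W^{2,8}_{\rm loc}$, hence relatively compact, and the map is continuous by the uniqueness in Lemma \ref{lemres}. The Schauder--Tychonoff theorem gives a fixed point, with $\|\xi\|\lesssim a$. It solves \eqref{system}.

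Now $D\cG(P)$ is a smooth function of $(x,P,\partial_zP,\chi,\nabla\chi)$, so it is locally H\"older continuous. Thus $\chi$ and $P$ are $C^2$, and \eqref{system} implies \eqref{eqP}. By Lemma \ref{lemchange}, $\Psi>0$ is a $C^2$ solution to \eqref{gs} in $\R^5$. It is analytic because $\cN$ is a polynomial in $(r^2,\Psi)$. The bound on $\psi_{\rm cor}$ follows from \eqref{boundP0}, $v=v_0[1+O(\epsilon^2)]$ and $\epsilon\le a\la az\ra^{\eta-1}$.

We have $0\le\psi\lesssim1$. On this range, $\cC^2/\psi^{2m+2}$ is a polynomial equal to $\frac A{m+1}+O(a^2)$. Taking the positive root makes $\cC(\psi)/r^2$ analytic, hence $u$ is analytic. Finally \eqref{boundP} gives
$$u_r=O(a)\Psi,\qquad u_z=\big[2-\gamma\sigma+O(a^2)\big]\Psi,\qquad u_\phi\sim\sqrt\sigma\,\Psi.$$
Therefore $|u|\sim\Psi\sim(r+\nu)^{-\gamma}$. \qed

\section{Convergence to a self similar profile}\label{secselfsim}

We complete the proof of Theorem \ref{thmone}. Let $N=2m$ and fix $a$. Constants may now depend on $a$. We have $|u|\sim\Psi\sim\la x\ra^{-\gamma}$, so the energy is finite.

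\step{1}{Limit points} For $t\ge0$ and $\omega\in\mathbb S^4$, let $\Phi(t,\omega)=e^{\gamma t}\Psi(e^t\omega)\sim1$. Then
$$\partial_t^2\Phi+(3-2\gamma)\partial_t\Phi+\Delta_{\mathbb S^4}\Phi+\mathcal P(\theta,\Phi)=O(e^{-2t}),$$
where
$$\mathcal P=\gamma(\gamma-3)\Phi+A_a(\sin\theta)^{4m}\Phi^{2m+1}-B_a(\sin\theta)^{8m+2}\Phi^{4m+1},$$
and $A_a=A-\frac{a^2c_1}{2m}$, $B_a=B-\frac{a^2c_1}{2m}$ are positive. By elliptic regularity, all derivatives of $\Phi$ are bounded. Multiplying by $\partial_t\Phi$ and using $2\gamma\neq3$ gives $\partial_t\Phi\in L^2(\R_+\times\mathbb S^4)$. Hence the limit points of $\Phi(t,\cdot)$ as $t\to+\infty$ form a non empty connected set of smooth positive solutions to
\begin{equation}\label{sphere}
\Phi''+3\cot\theta\,\Phi'+\mathcal P(\theta,\Phi)=0,\qquad\Phi'(0)=\Phi'(\tfrac\pi2)=0 .
\end{equation}

\step{2}{A priori bound} A solution to \eqref{sphere}, extended evenly across $\frac\pi2$, defines a homogeneous stream function $r^{2-\gamma}(\sin\theta)^\gamma\Phi$. If $(\sin\theta)^\gamma\Phi$ has a positive maximum $M$, then $Mr^{2-\gamma}$ touches this stream function from above off the axis. This gives
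$$\gamma(\gamma-2)+A_aM^{2m}-B_aM^{4m}\ge0.$$
As $\mathcal P$ is odd in $\Phi$, all solutions to \eqref{sphere} satisfy $(\sin\theta)^\gamma|\Phi|\le C$.

\step{3}{Uniqueness of the limit} Let $\Phi_\alpha$ solve the ode in \eqref{sphere} with $\Phi_\alpha(0)=\alpha$ and $\Phi_\alpha'(0)=0$. Let $I$ be the open set of those $\alpha$ for which $\Phi_\alpha$ exists on $[0,\frac\pi2]$. Since $\mathcal P$ is a polynomial in $\Phi$, the map $\alpha\mapsto\Phi_\alpha'(\frac\pi2)$ is analytic on $I$.

Suppose that there are two limit points. Then this map vanishes on an interval, hence on a component $I_0$ of $I$. This component contains some $\alpha_1>0$ with $\Phi_{\alpha_1}>0$. For $\alpha\in I_0\cap[0,\alpha_1]$, the functions $\Phi_\alpha$ are uniformly bounded: near $\theta=0$ by the local theory, and elsewhere by step 2. So $I_0\cap[0,\alpha_1]$ is closed, and $[0,\alpha_1]\subset I_0$. Double zeros cannot appear, so $\Phi_\alpha>0$ for $0<\alpha\le\alpha_1$. Integration over the sphere gives
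$$\gamma(3-\gamma)\int_{\mathbb S^4}\Phi_\alpha=\int_{\mathbb S^4}\Big[A_a(\sin\theta)^{4m}\Phi_\alpha^{2m+1}-B_a(\sin\theta)^{8m+2}\Phi_\alpha^{4m+1}\Big].$$
As $\alpha\downarrow0$, $\Phi_\alpha/\alpha$ converges uniformly to a non negative, non zero function. The right hand side is then positive and of exact order $\alpha^{2m+1}$. The left hand side is either zero or of exact order $\alpha$. This is a contradiction.

Hence $\lambda^\gamma\Psi(\lambda\,\cdot)$ converges in $C^\infty_{\rm loc}(\R^5\setminus\{0\})$ to a positive homogeneous solution to \eqref{gs}, with $\cC=(\frac{A_a}{m+1})^{1/2}\psi^{m+1}$ and $\cH'=B_a\psi^{4m+1}$. Its velocity field is the tail of $u$. The formula for its stream function follows from the bound on $\psi_{\rm cor}$. \qed

\section{Homogeneous solutions and the exterior problem}\label{secexterior}

From now on $m=\frac1{\gamma-2}$ is a positive real number, and the notation of Sections \ref{secprofile}--\ref{secselfsim} is no longer in force.

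\subsection{Reduction of Theorem \ref{thmtwo}}

The first integrals used in the next lemma also appear in \cite{Shv}.

\begin{lemma}[Smooth homogeneous solutions]\label{lemstructure}
Let $\gamma>2$, and let $U\not\equiv0$ be a smooth axisymmetric solution to \eqref{euler} in $\R^3\setminus\{0\}$, homogeneous of degree $-\gamma$. Then $U$ is given by \eqref{field}, \eqref{gs}, with a smooth $\Psi_0$ which is homogeneous of degree $-\gamma$ and does not vanish on the axis, and with
$$\cC_0=c\,\psi^{m+1},\qquad\cH_0=b\,\psi^{4m+2}.$$
Here $c=0$ unless $m\in\N$, and $b=0$ unless $4m\in\N$.
\end{lemma}

\begin{proof}
After adding a constant, the pressure is axisymmetric and homogeneous of degree $-2\gamma$. The homogeneous stream function is $\psi_0=r^2\Psi_0$, where $\Psi_0=(U_z-zU_r/r)/(2-\gamma)=\rho^{-\gamma}\Phi(\theta)$ is smooth. If $\Phi\equiv0$, then $\partial_zp=0$. So $p$ is a multiple of $r^{-2\gamma}$, hence zero, and $U_\phi^2=r\partial_rp=0$. Thus $\Phi\not\equiv0$.

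Let $I$ be a component of $\{\Phi\neq0\}$ in $(0,\pi)$. In the corresponding sector, the level sets of $\psi_0$ are regular connected curves which meet every ray. The functions $rU_\phi$ and $p+\frac12|U|^2$ are constant on them. By homogeneity,
\begin{equation}\label{integrals}
rU_\phi=c_I|\psi_0|^{m+1},\qquad p+\tfrac12|U|^2=b_I|\psi_0|^{4m+2}.
\end{equation}
So \eqref{gs} holds in the sector, and $\Phi''+3\cot\theta\,\Phi'+V_I\Phi=0$ on $I$ with $V_I$ bounded. By uniqueness for this ode, $\Phi'\ne0$ at an endpoint of $I$ lying in $(0,\pi)$, and $\Phi\ne0$ at an endpoint which is a pole.

On the unit sphere, the left hand sides of \eqref{integrals} are smooth in $\theta$ and even at the poles. Near either kind of endpoint, they are therefore smooth functions of $\psi_0$. This forces $c_I=0$ or $m\in\N$, and $b_I=0$ or $4m\in\N$. We may thus write the right hand sides as $c\,\psi_0^{m+1}$ and $b\,\psi_0^{4m+2}$. At an endpoint in $(0,\pi)$ another component begins, and by smoothness it has the same $b,c$. On a maximal chain of adjacent components, $\Phi$ solves one linear ode with a bounded potential, so its zeros cannot accumulate. The chain is therefore finite and reaches both poles.
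\end{proof}

\begin{proposition}[Desingularization]\label{propfill}
Let $\gamma>2$. Let $\cC_0,\cH_0:\R\to\R$ be positively homogeneous of degrees $m+1$ and $4m+2$. Let $\Psi_0(r,z)\in C^2(\R^5\setminus\{0\})$ be a solution to the corresponding equation \eqref{gs}, homogeneous of degree $-\gamma$, with velocity $U$. Then for every $K$ there is a vortex with $u=U+O(|x|^{-K})$ at infinity. It is $C^\infty$ if $\cC_0$ and $\cH_0$ are polynomials.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thmtwo}]
Let $U$ be a smooth tail. Passing to the limit in the weak formulation shows that $U$ solves \eqref{euler} in $\R^3\setminus\{0\}$ and has zero flux through the unit sphere. By the result of \cite{Shv} recalled in the introduction, $\gamma>2$. The converse follows from Lemma \ref{lemstructure} and Proposition \ref{propfill}. Part (ii) follows from Lemma \ref{lemstructure} and Theorem \ref{thmone}.
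\end{proof}

The rest of the paper proves Proposition \ref{propfill}. All functions on $\R^5$ depend only on $(r,z)$.

\subsection{The linearized operator}

Let $\tilde\Psi=[1-\zeta(2\rho)]\Psi_0$ and $M=1+\sup r^2|\tilde\Psi|$. Choose $\cC,\cH$ smooth on $\R\setminus\{0\}$, equal to $\cC_0,\cH_0$ on $[-M,M]$, and both equal to $1$ outside $[-M-1,M+1]$. Let $\cN$ be the associated non linearity. Then
\begin{equation}\label{bounded}
|\cN(r,\Psi)|\lesssim1+r^{-2}\quad\text{for all }\Psi\in\R .
\end{equation}
The potential $V=\partial_\Psi\cN(r,\tilde\Psi)$ is bounded, and equals $\rho^{-2}\hat V(\theta)$ for $\rho\ge1$. Let $\alpha=\min(1,2m)$. The truncation is not seen when $|\varphi|\le\la x\ra^{-\gamma}$, and then by homogeneity
\begin{equation}\label{taylor}
|\cN(r,\tilde\Psi+\varphi)-\cN(r,\tilde\Psi)-V\varphi|\lesssim\la x\ra^{-2}\big(\la x\ra^\gamma|\varphi|\big)^\alpha|\varphi| .
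\end{equation}
After increasing $K$, we may assume that $K>\gamma+\frac1\alpha$, and that $K(K-3)$ is not one of the eigenvalues $\lambda_j$ of $-\Delta_{\mathbb S^4}-\hat V$. Let
$$\|F\|_Y=\|F\|_{L^6(B_1)}+\|\rho^{K+3}F\|_{L^\infty(\rho\ge1)}.$$
The next lemma uses the standard separation of variables on a cone \cite{Ko}.

\begin{lemma}[Resolvent up to a bounded local error]\label{lemcone}
There are linear operators $\mathcal R:Y\to W^{2,6}_{\rm loc}(\R^5)$ and $\mathcal S$ with
$$(-\Delta_5-V)\mathcal RF=F+\mathcal SF,\qquad|\mathcal RF|\lesssim\|F\|_Y\la x\ra^{-K},\qquad|\mathcal SF|\lesssim\|F\|_Y\one_{B_1}.$$
On bounded sets of $Y$ with the weak $L^6$ topology, $\mathcal R$ is continuous into $C^1_{\rm loc}$ and $\mathcal S$ is weakly continuous.
\end{lemma}

\begin{proof}
Let $\varphi_1=\zeta(\rho)(-\Delta_5)^{-1}(F\one_{B_1})\in W^{2,6}\subset C^1$. Then $F_1=F+(\Delta_5+V)\varphi_1$ satisfies $|F_1|\lesssim\|F\|_Y\la x\ra^{-K-3}$. We solve $(-\Delta_5-\rho^{-2}\hat V)\varphi_2=F_1\one_{\rho\ge1}$ in $\R^5\setminus\{0\}$. With $t=\log\rho$ and $\varphi_2=\rho^{-K}g$, this reads
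$$\partial_t^2g+(3-2K)\partial_tg+K(K-3)g+(\Delta_{\mathbb S^4}+\hat V)g=-\rho^{K+2}F_1\one_{\rho\ge1}\in L^2\cap L^\infty(\R\times\mathbb S^4).$$
Expand in eigenfunctions and take the Fourier transform in $t$. The symbols
$$-k^2+i(3-2K)k+K(K-3)-\lambda_j,\qquad k\in\R,$$
stay away from zero. So there is a solution $g\in L^2$, and it is bounded by interior estimates. We set $\mathcal RF=\varphi_1+[1-\zeta(2\rho)]\varphi_2$, and the stated bounds follow. Each step is a bounded linear map between Lebesgue or Sobolev spaces, so it preserves weak convergence. Finally $W^{2,6}_{\rm loc}$ embeds compactly in $C^1_{\rm loc}$.
\end{proof}

\subsection{Fixed point formulation}

For $0<\delta<\frac12$, let $T=\{r>\delta,\ \rho<1\}$. In $\R^3$ this is a solid torus. For $x=(r,z)$ and $x'=(r',z')$ in the half plane, let
$$G(x,x')=\frac{\sqrt{rr'}}{2\pi}\,\mathsf F\Big(\frac{|x-x'|^2}{rr'}\Big),\qquad\mathsf F(s)=\int_0^\pi\frac{\cos\phi\,d\phi}{\sqrt{2-2\cos\phi+s}}.$$
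This is the classical stream function of a circular filament \cite{Fr,Sa}. For bounded $\omega$ supported in $\overline T$,
$$G\omega:=\int G(\cdot,x')\,\omega(x')\,dr'dz'=r^2(-\Delta_5)^{-1}\Big(\frac\omega r\Big).$$
As $s\to0$,
\begin{equation}\label{green}
\mathsf F(s)=-\tfrac12\log s+{\rm const}+O(s|\log s|),\qquad\mathsf F'(s)=-\tfrac1{2s}+O(|\log s|).
\end{equation}

We will solve
\begin{equation}\label{forced}
-\Delta_5\Psi=\cN(r,\Psi)+\frac\omega r,
\end{equation}
where $\omega$ is the vorticity of thin rings inside $T$. We look for $\Psi$ in terms of a function $W$:
\begin{equation}\label{defPsi}
\Psi=\tilde\Psi+\mathcal R(W\one_{T^c})+\zeta(\rho/2)\,e,\qquad e=(-\Delta_5)^{-1}\Big(W\one_T+\frac\omega r\Big).
\end{equation}
Then \eqref{forced} is equivalent to $W=\widehat W$, where
$$\widehat W=\cN(r,\Psi)+\Delta_5\tilde\Psi-(V\mathcal R+\mathcal S)(W\one_{T^c})+[\Delta_5,\zeta(\rho/2)]e .$$
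Let
$$\cW=\big\{W:\ \|W\one_{T^c}\|_Y\le\tau,\ \ |W|\le C_T\text{ on }T\big\}.$$
With the weak topology of $L^6(\R^5)$, this set is convex, compact and metrizable.

\begin{lemma}[Invariance]\label{leminv}
One can fix $\tau,\delta,C_T>0$ such that $\widehat W\in\cW$ whenever $W\in\cW$, $\omega\in C_c(T)$ and
\begin{equation}\label{shield}
|G(rW\one_T+\omega)|\le\delta^2\tau^2\quad\text{on }\partial T.
\end{equation}
\end{lemma}

\begin{proof}
The function $e$ is harmonic outside $\overline T$ and tends to zero at infinity. So \eqref{shield} gives $|e|\le\tau^2$ on $T^c$, and the commutator term is $O(\tau^2)$. The function $\cN(r,\tilde\Psi)+\Delta_5\tilde\Psi-\mathcal S(W\one_{T^c})$ is bounded and supported in $B_1$. The set $B_1\setminus T$ has measure $O(\delta^4)$ in $\R^5$. With \eqref{taylor} and $\alpha(K-\gamma)>1$, we obtain for small $\tau$
$$\|\widehat W\one_{T^c}\|_Y\le C\big(\tau^{1+\alpha}+\delta^{2/3}\big),$$
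where $C$ does not depend on $\tau,\delta,C_T$. We fix $\tau$, and then $\delta$, so that this is at most $\tau$. On $T$, \eqref{bounded} gives $|\widehat W|\le C\delta^{-2}=:C_T$, however large $\Psi$ is.
\end{proof}

On $\overline T$ we have $\psi=\psi_W+G\omega$, where $\psi_W\in C^1(\overline T)$ depends continuously on $W\in\cW$ and does not depend on $\omega$. We fix $C_1$ with $\|\psi_W\|_{C^1(\overline T)}\le C_1$ for all $W\in\cW$.

\section{Filling the torus with vortex rings}\label{secrings}

In this section $T$ is viewed in the half plane. A thin ring can be at rest only if $\partial_z\psi$, computed without its own field, vanishes at its position. The other component of its motion will be cancelled by swirl.

\subsection{Configurations of filaments}

\begin{lemma}[Trapped filaments]\label{lemrings}
There exist $J\ge1$ and continuous maps $x_i:[-1,1]^J\to T$ and $\kappa_i:\cW\to\R\setminus\{0\}$, $0\le i\le J$, such that for all $(W,s)\in\cW\times[-1,1]^J$ the points $x_i$ are distinct and
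\begin{gather}
\Big|G(rW\one_T)+\sum_i\kappa_iG(\cdot,x_i)\Big|<\delta^2\tau^2\quad\text{on }\partial T,\label{approx}\\
\pm\sum_{j\ne i}\kappa_j\,\partial_zG(x_i,x_j)>C_1\quad\text{if }1\le i\le J\text{ and }s_i=\pm1.\label{trap}
\end{gather}
\end{lemma}

\begin{proof}
Let $\tau'=\delta^2\tau^2/4$. Off the diagonal, $G$ is analytic, and in each variable it is annihilated by $\partial_r^2-\frac1r\partial_r+\partial_z^2$.

\step{1}{Cancelling the exterior field} Let $T^+=T\cap\{z>0\}$. Suppose that a measure $\lambda$ on $\partial T$ annihilates $G(\cdot,x')$ for all $x'\in T^+$. By analyticity it does so for all $x'\in T$, and hence it annihilates $G(rW\one_T)$. By the Hahn--Banach theorem, $G(rW\one_T)$ lies in the closed span of $\{G(\cdot,x'),\ x'\in T^+\}$ in $C(\partial T)$. A partition of unity on the compact set $\cW$ then gives distinct points $y_1,\dots,y_I\in T^+$ and continuous $\kappa_i(W)$ with
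$$\Big|G(rW\one_T)+\sum_{i=1}^I\kappa_iG(\cdot,y_i)\Big|<\tau'\quad\text{on }\partial T.$$
We may assume that no $\kappa_i$ vanishes. Indeed, we can add a large constant to $\kappa_i$, and put the opposite constant strength at a new point very close to $y_i$.

Let $x_i=y_i+\varrho s_i{\bf e}_z$ for $1\le i\le I$. For small $\varrho>0$, these points range over disjoint segments in $T^+$, and the above error stays below $2\tau'$. Let $C_2$ bound the sums in \eqref{trap} restricted to $1\le i,j\le I$.

\step{2}{Trapping these filaments with a multipole} Let $x_*=(r_*,0)\in T$ and $y_i^\pm=y_i\pm\varrho{\bf e}_z$. We claim that there is a finite sum $\Xi=\sum_{l=0}^kb_l\,\partial_{r'}^lG(\cdot,x_*)$ with
\begin{equation}\label{multipole}
|\Xi|<\tau'\ \text{ on }\partial T,\qquad\pm\partial_z\Xi(y_i^\pm)>C_1+C_2\ \text{ for }1\le i\le I.
\end{equation}
It suffices to show that the closure of the set of pairs $\big(\Xi|_{\partial T},(\partial_z\Xi(y_i^\pm))\big)$ contains $\{0\}\times\R^{2I}$. By the Hahn--Banach theorem, this holds if every annihilating pair $(\lambda,(c_i^\pm))$ has $c_i^\pm=0$. For such a pair, let
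$$g(x')=\int G(x,x')\,d\lambda(x)+\sum_{i,\pm}c_i^\pm\,\partial_zG(y_i^\pm,x').$$
All the $r'$ derivatives of $g$ vanish at $x_*$. So $g(r',z')+g(r',-z')$ is an analytic solution with zero Cauchy data on a segment of $\{z'=0\}$. It therefore vanishes on $T$ minus the points $y_i^\pm$ and their mirror images. Since $y_i^\pm\in T^+$, the term $g(r',-z')$ is bounded near $y_i^\pm$, while $\partial_zG(y_i^\pm,\cdot)$ is not. Hence $c_i^\pm=0$, and the claim follows. The inequalities \eqref{multipole} are strict, so we may assume $k\ge1$ and $b_k\ne0$.

\step{3}{Replacing the multipole by a row of filaments} Replace each $\partial_{r'}^l$ in $\Xi$ by the $l$-th forward difference quotient with step $\beta$. This produces filaments at $(r_*+j\beta,0)$, $0\le j\le k$. Their strengths $\kappa_j'$ satisfy, as $\beta\to0$,
$$\beta^k\kappa_j'\to k!\,b_k\,\pi_j,\qquad\pi_j=\frac1{\Pi'(j)}\neq0,\qquad\Pi(t)=\prod_{j=0}^k(t-j).$$
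Move them to $x_j'=(r_*+j\beta,\beta^{k+2}q_j)$, with $q_0=0$. Uniformly for bounded $q$, their total field converges to $\Xi$ in $C^1$ away from $x_*$. Moreover, by \eqref{green},
\begin{equation}\label{stiff}
\sum_{j\ne i}\kappa_j'\,\partial_zG(x_i',x_j')\to-\frac{r_*k!\,b_k}{2\pi}(\mathcal Mq)_i,\qquad(\mathcal Mq)_i=\sum_{j\neq i}\pi_j\frac{q_i-q_j}{(i-j)^2}.
\end{equation}

We claim that $(q_i)_{1\le i\le k}\mapsto((\mathcal Mq)_i)_{1\le i\le k}$ is invertible. Let $q$ be in its kernel. Since $\sum_{i=0}^k\pi_i(\mathcal Mq)_i=0$, we also have $(\mathcal Mq)_0=0$. Let $q(t)$ be the polynomial of degree at most $k$ with $q(j)=q_j$. By partial fractions,
$$\frac{q'}{\Pi^2}=\frac1\Pi\Big(\frac q\Pi\Big)'-\frac q\Pi\Big(\frac1\Pi\Big)'=\sum_{i,j}\frac{\pi_i\pi_j(q_i-q_j)}{(t-i)(t-j)^2}.$$
The residue at $t=i$ is $2\pi_i(\mathcal Mq)_i=0$. Hence $q'/\Pi^2=(f/\Pi)'$ for a polynomial $f$ of degree at most $k$. If $f\ne0$, the right hand side decays no faster than $t^{-k-2}$ at infinity, while the left hand side is $O(t^{-k-3})$. So $f=0$ and $q\equiv q_0=0$, which proves the claim.

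We can thus take $q$ linear in $(s_{I+1},\dots,s_{I+k})$ so that the limit in \eqref{stiff} is $Ls_{I+i}$ for $1\le i\le k$. Here $L$ is fixed, larger than $C_1$ plus a bound for $|\sum_{j=1}^I\kappa_j\partial_zG(\cdot,x_j)|$ near $x_*$. Let $J=I+k$, $(x_0,\kappa_0)=(x_0',\kappa_0')$ and $(x_{I+j},\kappa_{I+j})=(x_j',\kappa_j')$ for $1\le j\le k$. For small $\beta$, \eqref{multipole} and \eqref{stiff} give \eqref{approx} and \eqref{trap}.
\end{proof}

\subsection{The vortex cores}

Let $E(y)=-\frac1{2\pi}\log|y|$ on $\R^2$. Let $\Theta$ be smooth and radial with integral $1$, positive for $|y|<1$, zero for $|y|\ge1$, and constant near $0$. The function $\varphi_*=E*\Theta-E*\Theta(0)$ is radial, with $\varphi_*'<0$ away from the origin. Hence $\Theta=h(\varphi_*)$ for a smooth $h\ge0$ on $\R$ which vanishes on $(-\infty,\varphi_*(1)]$. Let $H(t)=\int_{-\infty}^th$.

Given $(W,s)$, write $x_i=(r_i,z_i)$. For small $\varepsilon>0$ and $\Theta_i\in C(\overline B_2)$, extended by zero, let
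$$\omega=\sum_i\omega_i,\qquad\omega_i(x_i+\varepsilon y)=\frac{\kappa_i}{\varepsilon^2}\Theta_i(y),\qquad\varphi_i(y)=\frac{\psi(x_i+\varepsilon y)-\psi(x_i)}{\kappa_ir_i},$$
where $\psi=\psi_W+G\omega$.

\begin{lemma}[Cores]\label{lemcores}
For small $\varepsilon$, there are $\Theta_i\in C(\overline B_2)$ and $c_i,\mu_i,\lambda_i\in\R$, continuous in $(W,s)$, with
\begin{equation}\label{core}
\Theta_i=\frac{r_i}r\,h(\varphi_i+c_i)\Big[1+\mu_i\frac{r_i^2-r^2}{2r_i\varepsilon}+\lambda_iy_2\Big],\qquad r=r_i+\varepsilon y_1,\qquad0\le i\le J.
\end{equation}
As $\varepsilon\to0$, $(\Theta_i,\varphi_i,c_i,\mu_i,\lambda_i)\to(\Theta,\varphi_*,0,0,0)$ uniformly in $(W,s)$. In particular, $\Theta_i$ and $H(\varphi_i+c_i)$ vanish for $|y|\ge\frac32$.
\end{lemma}

\begin{proof}
By compactness, the $\kappa_i$ stay away from $0$, and the $x_i$ stay away from each other and from $\partial T$. The function $\varphi_i$ is affine in $(\Theta_j)_j$, and by \eqref{green}
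$$\varphi_i=E*\Theta_i-E*\Theta_i(0)+O\Big(\varepsilon|\log\varepsilon|\Big(1+\sum_j\|\Theta_j\|_{L^\infty}\Big)\Big).$$
So the system \eqref{core} converges, in $C^1$ on bounded sets of unknowns and uniformly in $(W,s)$, to the decoupled equations
$$\Theta_i=h\big(E*\Theta_i-E*\Theta_i(0)+c_i\big)\,(1-\mu_iy_1+\lambda_iy_2).$$
These are solved by $(\Theta,0,0,0)$. It suffices to show that the linearization at this point is onto $C(\overline B_2)$. Indeed, we then restrict the corrections to the range of a fixed right inverse and apply the contraction principle with parameters.

In $\Theta_i$ the linearization is the identity plus a compact operator, so its range is closed. Let $\varsigma$ be a measure which annihilates the range. Varying $c_i,\mu_i,\lambda_i$ gives $\int h'(\varphi_*)\,d\varsigma=0$ and $\int\Theta\,y\,d\varsigma=0$. Varying $\Theta_i$ then gives $\varsigma=g\,dy$ on $\overline B_2$, with $g=E*(h'(\varphi_*)\varsigma)$. Thus
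$$-\Delta g=h'(\varphi_*)g\ \text{ in }\R^2,\qquad g\to0\ \text{ at infinity},\qquad\int g\,\Theta\,y\,dy=0.$$
Consider the angular Fourier modes $g_k$ of $g$. The mode $g_0$ vanishes for $|y|\ge1$, hence everywhere. The modes $g_{\pm1}$ are multiples of $\varphi_*'$, and vanish by the last condition. For $|k|\ge2$, the quotient $g_k/\varphi_*'$ tends to $0$ at the origin and at infinity. It solves a second order equation with the positive potential $(k^2-1)/|y|^2$, so it vanishes by the maximum principle. Hence $\varsigma=0$.
\end{proof}

\subsection{Proof of Proposition \ref{propfill}}\

\step{1}{Closing the fixed point} Take $\omega$ from Lemma \ref{lemcores}, and let
$$f_i=\frac1{\kappa_i}\int\omega_i\,\partial_z\psi\,drdz.$$
The kernel $\partial_zG$ is antisymmetric, so $G\omega_i$ does not contribute to $f_i$. Hence, uniformly as $\varepsilon\to0$,
$$f_i\to\partial_z\psi_W(x_i)+\sum_{j\ne i}\kappa_j\partial_zG(x_i,x_j),\qquad G\omega\to\sum_i\kappa_iG(\cdot,x_i)\ \text{ on }\partial T.$$
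For small $\varepsilon$, Lemma \ref{lemrings} thus gives \eqref{shield}, and $\pm f_i>0$ when $s_i=\pm1$. Let $\hat s_i$ be the point of $[-1,1]$ nearest to $s_i-f_i$. By Lemmas \ref{lemcone}, \ref{leminv} and \ref{lemcores}, $(W,s)\mapsto(\widehat W,\hat s)$ is a continuous map of $\cW\times[-1,1]^J$ into itself. By the Schauder--Tychonoff theorem it has a fixed point. There \eqref{forced} holds. The sign condition excludes $s_i=\pm1$, so $f_1=\dots=f_J=0$.

For $\rho\ge4$, \eqref{defPsi} gives $\Psi-\Psi_0=O(\rho^{-K})$. Interior estimates then give $\nabla(\Psi-\Psi_0)=O(\rho^{-K-1})$.

\step{2}{The last ring} Multiply \eqref{forced} by $\partial_z\Psi$ and integrate over $B_R\subset\R^5$. Since $\cN$ does not depend on $z$, everything except the term in $\omega$ is a boundary term, of size $O(R^{2-2\gamma})$. Letting $R\to\infty$ gives $\sum_i\kappa_if_i=0$, so $f_0=0$ too. Integrating by parts in $y_2$ and using \eqref{core},
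$$0=f_i=\frac{\kappa_ir_i}\varepsilon\int\Theta_i\,\partial_{y_2}\varphi_i\,dy=-\lambda_i\,\frac{\kappa_ir_i}\varepsilon\int\frac{r_i}rH(\varphi_i+c_i)\,dy.$$
Hence all the $\lambda_i$ vanish. On the disc $D_i=B(x_i,2\varepsilon)$, \eqref{core} becomes
\begin{equation}\label{local}
r\omega_i=H_i'(\psi)\big[1+\mu_i'(r_i^2-r^2)\big],\qquad H_i(t)=\frac{\kappa_i^2r_i^2}{\varepsilon^2}H\Big(\frac{t-\psi(x_i)}{\kappa_ir_i}+c_i\Big)\ge0,
\end{equation}
with $\mu_i'=\mu_i/(2r_i\varepsilon)$.

\step{3}{Computation of the swirl} The kernel $G$ is symmetric and homogeneous of degree one. Therefore
$$\int\omega_i\,x\cdot\nabla\psi\,drdz=\frac12\int\omega_i\,G\omega_i\,drdz+O(1)\to+\infty\quad\text{as }\varepsilon\to0.$$
By \eqref{local} and an integration by parts, the left hand side equals
$$\int_{D_i}H_i(\psi)\Big[\mu_i'\Big(3r-\frac{r_i^2}r\Big)-\frac1r\Big]drdz.$$
So $\mu_i'>0$ for small $\varepsilon$, and we may define the smooth functions
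$$\cC_i=\sqrt{1+2(1+\mu_i'r_i^2)H_i},\qquad\cH_i=1+\mu_i'H_i .$$

\step{4}{Conclusion} On $D_i$ we have $\psi=\frac{\kappa_ir_i}{2\pi}|\log\varepsilon|\,(1+o(1))$. For small $\varepsilon$ it follows that $|\psi|>M+1$ there, so $\cN=0$ and $\cC(\psi)=\cH(\psi)=1$ on $D_i$. By \eqref{forced} and \eqref{local}, $\Psi$ solves \eqref{gs} with $(\cC_i,\cH_i)$ on $D_i$. It solves \eqref{gs} with $(\cC,\cH)$ outside the discs $B(x_i,\frac32\varepsilon)$. On the overlaps, both pairs take the value $(1,1)$. Hence \eqref{field} defines a single solution to \eqref{euler} on $\R^3$.

By elliptic regularity, $\Psi\in C^2(\R^5)$. Near the axis $\cC(\psi)/r^2=r^{2m}\cC_0(\Psi)$, so $u$ is $C^1$. If $\cC_0$ and $\cH_0$ are polynomials, then $\cN$ and $\cC(\psi)/r^2$ are smooth functions of $(r^2,\Psi)$, and $u$ is $C^\infty$. Finally, step 1 gives $u=U+O(|x|^{-K})$. This proves Proposition \ref{propfill} and completes the proof of Theorem \ref{thmtwo}. \qed

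\end{document}
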